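\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pt}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\og}{\omega}
\newcommand{\sqt}{\sqrt{-1}}
\newcommand{\vph}{\varphi}
\newcommand{\vps}{\varepsilon}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\YM}{YM}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Compactness of Hermitian-Yang-Mills connections]{\textsc{The compactness of Hermitian-Yang-Mills connections for arbitrary Hermitian metrics on K\"ahler manifolds}}
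\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold equipped with an arbitrary Hermitian metric. We bound the Yang-Mills energy of an integrable unitary connection in terms of the topology of the bundle and the $L^2$ norm of the mean curvature. Hence Uhlenbeck compactness holds for Hermitian-Yang-Mills connections with no condition on the metric.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$. A Hermitian metric $\og$ on $X$ is Gauduchon if $\pt\bp\og^{n-1}=0$, balanced if $d\og^{n-1}=0$, and astheno-K\"ahler if $\pt\bp\og^{n-2}=0$. Each conformal class contains a Gauduchon metric (\cite{Ga}). Following Popovici (\cite{Po}), we call $\og$ strongly Gauduchon if $\og^{n-1}$ is the $(n-1,n-1)$-part of a closed real form. Balanced metrics are strongly Gauduchon. By the $\pt\bp$-lemma, so are all Gauduchon metrics on a manifold which admits a K\"ahler metric.

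Let $(E,H_0)$ be a smooth Hermitian vector bundle of rank $r$. For an integrable unitary connection $A$, put $K_A=\sqt\Lambda_\og F_A$. We call $A$ Hermitian-Yang-Mills if $K_A=\lambda\,\mathrm{Id}$ for a constant $\lambda$. The Yang-Mills energy satisfies
\begin{equation}\label{cw}
\YM(A)=\|F_A\|_{L^2}^2=\|K_A\|_{L^2}^2+\mb(A),\qquad
\mb(A)=\int_X\tr(F_A\wedge F_A)\wedge\frac{\og^{n-2}}{(n-2)!}.
\end{equation}
For a metric $H$ on a holomorphic bundle, $F_H$, $K_H$, $\YM(H)$ and $\mb(H)$ refer to the Chern connection.

When $\og$ is K\"ahler, $\mb$ is a Chern number. The resulting energy bound is the starting point for the compactification of the moduli space of Hermitian-Yang-Mills connections (\cite{UY,BS,Ti}). Chen and Wentworth (\cite{CW}) extended the compactness theorem to all Hermitian metrics, with an energy bound as a hypothesis. They verified this hypothesis for balanced metrics of Hodge-Riemann type, where another closed form can take the place of $\og^{n-2}$; see also \cite{PRT}. This leaves the problem of whether the energy is bounded on the moduli space for a general Hermitian metric. To our knowledge it has been open even for balanced metrics on projective manifolds.

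We approach the problem through Donaldson's Hermitian-Yang-Mills flow (\cite{Do})
\begin{equation}\label{flow}
H^{-1}\frac{\pt H}{\pt t}=-2K_H .
\end{equation}
The usual constant term only rescales $H$, so we omit it. The flow exists for all time on any compact Hermitian manifold (\cite{Zh}). Nie and Zhang (\cite{NZ}) treated it as the Yang-Mills flow with a torsion term. They showed that Stokes' formula removes this term from the energy identity when $\og$ is Gauduchon and astheno-K\"ahler, and that a monotonicity formula survives. We use these two ideas without the astheno-K\"ahler condition and prove the following.

\begin{thm}\label{main}
Let $X$ be a compact complex manifold which admits a K\"ahler metric, $\og$ any Hermitian metric on $X$, and $(E,H_0)$ a smooth Hermitian vector bundle.
\begin{enumerate}[(1)]
\item For every $\kappa$ there is a constant $C$, depending only on $X$, $\og$, $\kappa$, $r$, $c_1(E)$ and $c_2(E)$, such that every integrable unitary connection with $\|K_A\|_{L^2}\leq\kappa$ satisfies $\YM(A)\leq C$.
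\item Every sequence of Hermitian-Yang-Mills connections on $(E,H_0)$ has a subsequence which converges modulo gauge in $C^\infty_{loc}$ outside a closed set of finite $(2n-4)$-dimensional Hausdorff measure. The limit is a Hermitian-Yang-Mills connection of finite energy, and its holomorphic bundle extends to a reflexive sheaf on $X$.
\end{enumerate}
\end{thm}

The main ingredient is a comparison theorem in which $X$ need not be K\"ahler.

\begin{thm}\label{comp}
Let $\og$ be a strongly Gauduchon metric on a compact complex manifold $X$. For all $r$ and $\kappa$ there is a constant $C=C(X,\og,r,\kappa)$ with the following property. If $H$ and $H'$ are metrics on a holomorphic vector bundle of rank $r$, then
\[
\|K_H\|_{L^2}\leq\kappa\ \text{ and }\ \YM(H')\leq\kappa\quad\Longrightarrow\quad \YM(H)\leq C .
\]
\end{thm}

The point is that $C$ depends neither on the holomorphic structure nor on the distance between $H$ and $H'$. A bound along each individual flow line, as asked for in \cite[Remark 1.10]{CLZZ}, would not suffice for the moduli problem. A flow line can stay for an arbitrarily long time near unstable critical points.

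In Theorem \ref{main} it is not enough that $X$ be balanced. Take a principal torus bundle over a K3 surface $(S,\og_S)$ whose connection forms $\vartheta_1,\vartheta_2$ have nonzero anti-self-dual curvature. The metric $\og_S+\vartheta_1\wedge\vartheta_2$ is balanced (\cite{GP}). The connections $d+\sqt k\vartheta_1$ on the trivial line bundle are Hermitian-Yang-Mills, and their energy is unbounded.

Let us describe the method. Stokes' formula turns the torsion term into the pairing of $\tr(K_HF_H)$ with an exact form. We cut $K_H$ into spectral pieces $P$. Using monotonicity, we show that $\frac{\sqt}{2\pi}\tr(PF_H)$ is close to a closed form with integral periods, with an error \emph{quadratic} in $DP$. Closedness bounds the torsion term by the decay of a monotone quantity, up to a logarithm, and integrality controls the logarithm. This gives Theorem \ref{comp}. For Theorem \ref{main} we then construct $H'$ with the help of Tosatti's transcendental Morse inequality (\cite{To}).

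Section 2 contains the estimates for the flow, the monotonicity formula and the result on almost parallel projections. Theorem \ref{comp} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{The heat flow and some basic estimates}

For $n=2$ both energy bounds follow from (\ref{cw}), so we assume $n\geq3$. In this section $\og$ is Gauduchon, and integrals of functions are taken against $\og^n/n!$. We normalize the volume to be $1$ and write $\bar u$ for the mean of $u$. For a Hermitian endomorphism $P$, set
\[
\psi(P)=\frac{\sqt}{2\pi}\tr(PF),\qquad \Xi=-8\pi\sqt\,\frac{\pt\bp\og^{n-2}}{(n-2)!}.
\]
Both forms are real, and $\Xi$ is exact.

\subsection{Basic estimates}

The first lemma is the form taken by the energy identity \cite[Lemma 2.3]{NZ} when $\Xi$ need not vanish.

\begin{lemma}\label{var}
Along a path of metrics with $H^{-1}\dot H=-2v$, we have $\frac{d}{dt}\mb(H)=\int_X\psi(v)\wedge\Xi$.
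\end{lemma}

\begin{proof}
Since $\dot F=-2\bp\pt_Hv$, the Bianchi identity gives $\frac{d}{dt}\tr(F\wedge F)=4\pt\bp\tr(vF)$. Now apply Stokes' formula twice.
\end{proof}

Put $\Box=2\sqt\Lambda_\og\pt\bp$. The semigroup $e^{t\Box}$ has a smooth positive kernel and preserves constants. It preserves integrals because $\og$ is Gauduchon. Hence it contracts $L^1$, and there is $\theta<1$ with $\|e^{\Box}u\|_{L^1}\leq\theta\|u\|_{L^1}$ whenever $\bar u=0$.

Let $H(t)$ solve (\ref{flow}). In a unitary gauge, $\pt_tK=\sqt\Lambda_\og(\pt_A\bp_A-\bp_A\pt_A)K$; see \cite{NZ}. Thus every smooth conjugation invariant function $g$ on Hermitian matrices satisfies
\begin{equation}\label{chain}
(\pt_t-\Box)g(K)=-\nabla^2g(DK,DK).
\end{equation}
Let $\lambda_1\geq\dots\geq\lambda_r$ be the eigenvalues of $K$, and let $u_k=\lambda_1+\dots+\lambda_k$. Each $u_k$ is a convex invariant function of $K$. Mollifying this function and using (\ref{chain}), we get $u_k(t)\leq e^{(t-s)\Box}u_k(s)$ for $t\geq s$, as in \cite[Section 3]{CLZZ}. For integers $j\geq1$ define
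\[
f_j=\sum_k\bar u_k(j),\quad o_j=\sum_k\|u_k(j)-\bar u_k(j)\|_{L^1},\quad L_j=3f_j+o_j,\quad q_j=L_j-L_{j+1}.
\]

\begin{lemma}\label{eig}
Suppose $\|K(0)\|_{L^2}\leq\kappa$. Then $\|K(t)\|_{L^2}\leq\kappa$ for all $t$. There is $C=C(X,\og,r,\kappa)$ such that $|K(t)|\leq C$ for $t\geq1$, and
\begin{equation}\label{sumq}
q_j\geq0,\qquad \sum_{j\geq1}q_j\leq C,
\end{equation}
\begin{equation}\label{osc}
o_j+\sum_k\|\lambda_k(t)-\bar\lambda_k(j)\|_{L^1}\leq Cq_j\qquad(j\leq t\leq j+1).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $K$ follow from $|K(t)|^2\leq e^{t\Box}|K(0)|^2$. In particular $|L_j|\leq C$. Put $m_j=f_j-f_{j+1}$. For $t\in[j,j+1]$ the functions $e^{(t-j)\Box}u_k(j)-u_k(t)$ are nonnegative, and the sum of their integrals is at most $m_j$. Therefore
\[
\sum_k\|u_k(t)-\bar u_k(j)\|_{L^1}\leq o_j+m_j,\qquad o_{j+1}\leq\theta o_j+2m_j .
\]
The second inequality gives $q_j\geq m_j+(1-\theta)o_j$, and the lemma follows.
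\end{proof}

\subsection{Monotonicity formula}

We need a version of the monotonicity formula of \cite{NZ} at a fixed time. The proof is the usual argument of Lelong; compare \cite{Ti,CW}.

\begin{lemma}\label{mono}
There is $C=C(X,\og)$ such that every integrable unitary connection satisfies, on every ball,
\[
\int_{B_\rho(x)}|F|^2\leq C\big(\YM(A)+\sup|K|^2\big)\rho^{2n-4}.
\]
\end{lemma}

\begin{proof}
Take holomorphic coordinates centred at $x$ such that $\og_e=\frac{\sqt}2\pt\bp|z|^2$ equals $\og$ at $x$. In this proof we use Euclidean balls, norms and volume. The endomorphism $K_e=\sqt\Lambda_{\og_e}F$ satisfies $|K_e|\leq|K|+C|z||F|$. For the closed form $T=\tr(F\wedge F)/(n-2)!$, the Lelong-Jensen formula reads
\[
\rho_0^{4-2n}\int_{B_{\rho_0}}T\wedge\og_e^{n-2}-\rho^{4-2n}\int_{B_\rho}T\wedge\og_e^{n-2}
=\int_{B_{\rho_0}\setminus B_\rho}|z|^{4-2n}\,T\wedge(\og_e')^{n-2},
\]
where $\og_e'$ is the part of $\og_e$ orthogonal to the radial complex line. Choose a unitary frame whose first vector is radial. For a real $(1,1)$-form $\alpha$, the density of $\alpha^2\wedge(\og'_e)^{n-2}/(n-2)!$ is
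\[
2\sum_{k\geq2}\big(\alpha_{1\bar1}\alpha_{k\bar k}-|\alpha_{1\bar k}|^2\big)\leq\tfrac12(\Lambda_{\og_e}\alpha)^2 .
\]
So the density of $T\wedge(\og_e')^{n-2}$ is at least $-\frac12|K_e|^2$. That of $T\wedge\og_e^{n-2}$ is $|F|^2-|K_e|^2$. The finite number $S=\sup_{\rho\leq\rho_0}\rho^{4-2n}\int_{B_\rho}|F|^2$ therefore satisfies
\begin{align*}
S&\leq C\rho_0^{4-2n}\YM(A)+\int_{B_{\rho_0}}|z|^{4-2n}|K_e|^2\\
&\leq C\rho_0^{4-2n}\YM(A)+C\sup|K|^2+C\rho_0^2S,
\end{align*}
where we summed over dyadic shells. Fix $\rho_0$ with $C\rho_0^2\leq\frac12$. For $\rho\geq\rho_0$ the assertion is trivial.
\end{proof}

\subsection{Almost parallel projections}

Let $\mz$ be the set of smooth closed real $2$-forms on $X$ with integral periods, and let $\dist$ denote the $L^1$ distance. Put $N=2n$. Constants in this subsection depend only on $X$, $\og$ and $r$.

\begin{thm}\label{proj}
Let $A$ be a unitary connection on a bundle of rank $r$, and let $M\geq1$ be such that
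\begin{equation}\label{morrey}
\int_{B_\rho(x)}|F|^2\leq M\rho^{N-4}\qquad\text{for all }x\text{ and }\rho .
\end{equation}
Let $P$ be a smooth Hermitian endomorphism with $0\leq P\leq\mathrm{Id}$, and let $0\leq k\leq r$. Suppose $\vph$ is a Lipschitz function with $\vph\geq1$ wherever $P$ is not a projection of rank $k$. Then
\[
\dist(\psi(P),\mz)\leq CM\mathcal D,\qquad \mathcal D=\int_X\big(|DP|^2+|d\vph|^2+\vph^2\big).
\]
\end{thm}

It is essential that only the first power of $M$ appears. The proof combines the projection argument of Hardt, Kinderlehrer and Lin (\cite{HKL}) with an averaging argument in the style of Federer and Fleming (\cite{FF}). We also use the Fefferman-Phong inequality (\cite{Fe,CF}): if $1<p\leq N/2$ and $V\geq0$ satisfies $\int_{B_\rho}V^p\leq\rho^{N-2p}$ on all balls of $\mathbb R^N$, then $\int Vu^2\leq C(N,p)\int|du|^2$ for all $u\in C_c^\infty(\mathbb R^N)$.

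\begin{proof}
Write $\psi=\psi(P)$. After mollifying $\vph$ and composing with a fixed cut-off function, we may assume that $\vph$ is smooth, that $0\leq\vph\leq1$, and that $P$ is a projection of rank $k$ wherever $\vph<1$.

\step{1}{A random reference section}
Define $V\geq0$ by
\[
V(x)^2=\sup_{\rho>0}\rho^{-N}\int_{B_\rho(x)}|F|^2 ,
\]
so that $|F|\leq CV$. On a ball $B_\rho$, the radii larger than $\rho$ contribute at most $M\rho^{-4}$ to $V^2$. The smaller radii are controlled by the maximal function of $|F|^21_{B_{2\rho}}$. The weak $L^1$ maximal inequality and (\ref{morrey}) give $\int_{B_\rho}V^{3/2}\leq CM^{3/4}\rho^{N-3}$. By the Fefferman-Phong inequality and a partition of unity,
\begin{equation}\label{fp}
\int_XV\vph^2\leq C\sqrt M\,\mathcal D .
\end{equation}

Fix a finite cover by coordinate balls $U_\alpha$, and $\zeta_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\zeta_\alpha^2=1$. Choose independently a uniformly distributed point $y_\alpha\in U_\alpha$ and a standard Gaussian Hermitian endomorphism $G_\alpha$ of the fibre at $y_\alpha$. Extend $G_\alpha$ to $U_\alpha$ by parallel transport along segments from $y_\alpha$, and put $Q=\sum\zeta_\alpha G_\alpha$. For fixed $y_\alpha$, each $Q(x)$ is a standard Gaussian. The formula for a connection in radial gauge gives
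\[
|DG_\alpha|(x)\leq C|G_\alpha|\,a_\alpha(x),\qquad a_\alpha(x)=\int_{[y_\alpha,x]}|F|\,ds .
\]
Use polar coordinates at $x$, Minkowski's inequality over dyadic shells, and the Cauchy-Schwarz inequality on each shell. This yields
\begin{equation}\label{radial}
\begin{split}
\big(\mathbb E\,a_\alpha(x)^2\big)^{1/2}
&\leq C\sum_{\rho\text{ dyadic}}\Big(\rho^{2-N}\int_{B_\rho(x)}|F|^2\Big)^{1/2}\\
&\leq C\sum_{\rho\text{ dyadic}}\min\Big\{\rho V(x),\frac{\sqrt M}\rho\Big\}
\leq C\big(\sqrt M\,V(x)\big)^{1/2}.
\end{split}
\end{equation}

\step{2}{A Chern form with singularities}
We claim that there are a closed set $Z$, which is a finite union of submanifolds of codimension at least $3$, and a closed $2$-form $\gamma$ on $X\setminus Z$ with integral periods, such that
\begin{equation}\label{gamma}
\|\psi-\gamma\|_{L^1}\leq CM\mathcal D .
\end{equation}
If $k=0$ or $k=r$, take $\gamma=0$ or $\gamma=\psi(\mathrm{Id})$ and use (\ref{fp}).

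Otherwise put $P'=P+\vph^2Q$. Let $g(S)$ be the gap between the $k$-th and $(k+1)$-st largest eigenvalues of a Hermitian matrix $S$, and let $Z=\{g(P')=0\}$. The set $\{g=0\}$ is a finite union of manifolds of codimension at least $3$, and $Z\subset\{\vph>0\}$. By Sard's theorem, $Z$ has the required form almost surely. Off $Z$, let $\hat P$ be the projection onto the top $k$ eigendirections of $P'$. We take the first Chern form of its image,
\[
\gamma=\frac{\sqt}{2\pi}\tr\big(\hat PF+\hat P\,D\hat P\wedge D\hat P\big).
\]
Since $\hat P$ is the nearest projection of rank $k$ to $P'$, we have $|\hat P-P|\leq C\vph^2(1+|Q|)$. Also $|D\hat P|\leq C|DP'|/g(P')$.

Fix $x$ and the points $y_\alpha$. On $\{S:g(S)<\frac12\}$ the law of $P'(x)$ has density at most $Ce^{-|S|^2/8}$. This is clear if $\vph(x)$ is $0$ or $1$. In the remaining case $|S-P(x)|\geq\frac14$ on this set, and the Gaussian factor absorbs the normalization $\vph(x)^{-2r^2}$. Weyl's integration formula contains the square of the Vandermonde determinant, so $g(P'(x))^{-5/2}$ has bounded expectation. Apply H\"older's inequality in the variables $G_\alpha$, and then (\ref{radial}) in the variables $y_\alpha$. We get
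\[
\mathbb E|\psi-\gamma|\leq C\big(|DP|^2+|d\vph|^2+\vph^2+\sqrt M\,V\vph^2\big).
\]
By (\ref{fp}), some choice satisfies (\ref{gamma}).

\step{3}{Choice of a scale}
Put $e=M|DP|^2+|\psi-\gamma|$, and let $\vps>\int_Xe$. It suffices to prove that $\dist(\psi,\mz)\leq C\vps$. The Bianchi identity gives
\begin{equation}\label{dpsi}
|d\psi|\leq C|DP||F| .
\end{equation}
By Hodge theory, $\psi$ is within $C\|d\psi\|_{L^1}\leq C\sqrt\vps$ of a closed form, hence within $C(1+\sqrt\vps)$ of $\mz$. We may therefore assume that $\vps$ is smaller than any fixed positive constant.

Let $\delta>0$ be a small constant, to be fixed in Step 4. Let $\rho(x)$ be the largest $\rho\geq0$ with $\int_{B_\rho(x)}e\geq\delta\rho^{N-2}$, and set
\[
R(x)=\max\Big\{\sqrt\vps,\ \sup_y\big(\rho(y)-d(x,y)\big)\Big\}.
\]
The function $R$ is positive, $1$-Lipschitz, and uniformly small when $\vps$ is small. Since $R\geq\rho$, the inequalities (\ref{morrey}) and (\ref{dpsi}) give
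\begin{equation}\label{small}
\int_{B_{R(x)}(x)}e\leq\delta R(x)^{N-2},\qquad
\int_{B_{R(x)}(x)}|d\psi|\leq C\sqrt\delta\,R(x)^{N-3}.
\end{equation}
Vitali's lemma gives disjoint balls $B_{\rho_i}(z_i)$, with $\rho_i=\rho(z_i)$, such that every nonempty ball $B_{\rho(y)}(y)$ meets one of them with $\rho_i\geq\rho(y)/2$. Then
\[
\sum_i\rho_i^{N-2}\leq\vps/\delta,\qquad R^2\leq\vps+C\sum_i\rho_i^2\,1_{B_{5\rho_i}(z_i)} .
\]
Thus $\int R^2|F|^2\leq CM\vps/\delta$ by (\ref{morrey}). As $\int|DP|^2\leq\vps/M$, we obtain
\begin{equation}\label{cost}
\int_XR\,|d\psi|\leq C\vps/\sqrt\delta .
\end{equation}

\step{4}{Removal of the singularities}
Embed $X$ isometrically in a Euclidean space, and let $\Pi$ be the nearest point retraction. Nearby points $w_0,\dots,w_p$ span a simplex $[w_0\dots w_p]$, parametrized by $t\mapsto\Pi(\sum t_lw_l)$.

Fix a small constant $c=c(X,\og)$. Since $R$ is $1$-Lipschitz, there is a finite cover by balls $B_i=B_{cR_i}(b_i)$, with $R_i=R(b_i)$, such that the balls $B_i^*=B_{R_i/2}(b_i)$ have bounded overlap, and with a subordinate partition of unity satisfying $|d\eta_i|\leq C/R_i$. We only consider multi-indices $J=(i_0,\dots,i_p)$ with distinct entries whose balls have a common point. For small $c$, all simplices with vertices in these balls lie in $B^*_{i_0}$.

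Choose $x_i\in B_i$ independently and uniformly, and write $\Delta_J=[x_{i_0}\dots x_{i_p}]$. Let $\langle u\rangle_\Delta$ be the mean of a function $u\geq0$ over the parameter simplex of $\Delta$. If there are at most four vertices, some barycentric coordinate is at least $\frac14$. So the point with given barycentric coordinates has probability density at most $CR_{i_0}^{-N}$. Consequently the random variables
\begin{gather*}
\langle|\psi-\gamma|\rangle_{\Delta_J}\quad(p=2),\qquad \langle|d\psi|\rangle_{\Delta_J}\quad(p=3),\\
R_{i_0}^{-N}\int_{B_{i_0}}\langle|d\psi|\rangle_{[x_{i_0}\dots x_{i_p}x]}\,dx\quad(p\leq2)
\end{gather*}
have expectation at most
\begin{equation}\label{mean}
CR_{i_0}^{-N}\int_{B_{i_0}^*}u ,
\end{equation}
where $u$ is the function being averaged.

Each of these variables involves at most four of the points, and each point occurs in at most $C$ variables. Fix the points one at a time. By Markov's inequality this can be done so that, at each stage, every affected conditional expectation grows by at most a bounded factor. In the end all the variables are bounded by (\ref{mean}) simultaneously, with a larger $C$. By Sard's theorem a triangle $\Delta_J$ meets $Z$ with probability zero. Including the indicators of these events among the variables, we arrange that all triangles miss $Z$.

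For a tetrahedron $\Delta_J$, the number $\int_{\pt\Delta_J}\gamma$ is an integer. On the other hand, (\ref{mean}) and (\ref{small}) give
\[
\Big|\int_{\pt\Delta_J}\gamma\Big|\leq\Big|\int_{\Delta_J}d\psi\Big|+\Big|\int_{\pt\Delta_J}(\gamma-\psi)\Big|\leq C(\sqrt\delta+\delta).
\]
Here $C$ does not depend on $\delta$. Fix $\delta$ so that the right side is less than $1$. Then $J\mapsto\int_{\Delta_J}\gamma$ is a $2$-cocycle on the nerve of the cover. It takes integer values on integral cycles, because these give cycles in $X\setminus Z$. For a $2$-form $\alpha$ put
\[
W\alpha=\sum_{J=(i_0,i_1,i_2)}\Big(\int_{\Delta_J}\alpha\Big)\eta_J,\qquad
\eta_{(i_0,\dots,i_p)}=\eta_{i_0}\,d\eta_{i_1}\wedge\dots\wedge d\eta_{i_p}.
\]
The form $W\gamma$ is the pull-back of the Whitney form of our cocycle under the map $(\eta_i)$ from $X$ to the nerve. So $W\gamma\in\mz$. Moreover $\|W\psi-W\gamma\|_{L^1}\leq C\vps$ by (\ref{mean}).

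It remains to compare $\psi$ with $W\psi$, for which we use the standard \v Cech-de Rham homotopy. Let $T_J\alpha$ be the form in the variable $x$ obtained by integrating $\alpha$ along the simplices $[x_{i_0}\dots x_{i_p}x]$, and let $T_\emptyset\alpha=\alpha$. Stokes' formula gives
\[
T_Jd\psi+(-1)^pdT_J\psi=\sum_{l=0}^p(-1)^lT_{J\setminus i_l}\psi+(-1)^{p+1}\int_{\Delta_J}\psi ,
\]
where the last term occurs only for $p=2$. This also holds for repeated indices, for which $T_J=0$. Multiply by $(-1)^p\eta_J$ and sum, using $\sum\eta_i=1$ and $\sum d\eta_i=0$. The sum telescopes to
\[
\psi-W\psi=d\mh\psi+\mh d\psi,\qquad \mh\alpha=\sum_{p=0}^2(-1)^p\sum_{J=(i_0,\dots,i_p)}\eta_J\wedge T_J\alpha .
\]
We have $|\eta_J\wedge T_Jd\psi|(x)\leq CR_{i_0}\langle|d\psi|\rangle_{[x_{i_0}\dots x_{i_p}x]}$. Hence (\ref{mean}) and (\ref{cost}) give
\[
\|\mh d\psi\|_{L^1}\leq C\int_XR\,|d\psi|\leq C\vps .
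\]
Thus $W\gamma+d\mh\psi\in\mz$ is within $C\vps$ of $\psi$.
\end{proof}

\section{Proof of Theorem \ref{comp}}

Let $\og$ be strongly Gauduchon of volume $1$. Fix a closed real form $\Theta$ whose $(n-1,n-1)$-part is $\og^{n-1}/(n-1)!$. We first show that a bound for the energy at one time gives a bound at all earlier and later times.

\begin{prop}\label{unif}
Let $H(t)$ solve (\ref{flow}) on a holomorphic bundle of rank $r$. Suppose that $\|K(0)\|_{L^2}\leq\kappa$ and $\inf_{t\geq0}\mb(H(t))\leq\kappa$. Then
\[
\sup_{t\geq0}\YM(H(t))\leq C(X,\og,r,\kappa).
\]
\end{prop}

\begin{proof}
Constants depend only on $X$, $\og$, $r$ and $\kappa$. Put $\me(t)=\mb(H(t))+\kappa^2+2$, so that $\me\geq\YM+2$. Lemma \ref{var} gives
\begin{equation}\label{drift}
\me'=\int_X\psi(K)\wedge\Xi,\qquad\text{and hence}\qquad \big|(\sqrt\me)'\big|\leq C .
\end{equation}
For $M\geq2$, let $\mathcal J_M$ be the set of integers $j\geq1$ such that $\me\leq M$ on $[j,j+1]$. On these intervals, Lemmas \ref{eig} and \ref{mono} give (\ref{morrey}) with constant $CM$. In Steps 1--3 we take $j\in\mathcal J_M$ and write $\bar\lambda_k=\bar\lambda_k(j)$.

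\step{1}{One spectral interval}
Let $I=[a,a+\ell]$ have distance at least $2\ell$ from every $\bar\lambda_i$. Let $\chi$ be a smooth function, equal to $0$ to the left of $I$ and to $1$ to the right of $I$, with $0\leq\chi'\leq C/\ell$. We claim that
\begin{equation}\label{one}
\int_j^{j+1}\dist\big(\psi(\chi(K)),\mz\big)\,dt\leq CMq_j/\ell .
\end{equation}
Let $k$ be the number of $\bar\lambda_i$ to the right of $I$. Theorem \ref{proj} applies to $P=\chi(K)$ and
\[
\vph=\min\Big\{1,\frac{(a+2\ell-\lambda_k)_+}\ell\Big\}+\min\Big\{1,\frac{(\lambda_{k+1}-a+\ell)_+}\ell\Big\},
\]
where the undefined term is omitted if $k=0$ or $k=r$. Wherever $\vph\neq0$, some $|\lambda_i-\bar\lambda_i|$ is at least $\ell$. So $\int_X\vph^2\leq Cq_j/\ell$ by (\ref{osc}).

Choose a smooth convex function $\Phi$ with $|\Phi'|\leq2$ and $\Phi''=1/\ell$ on $[a-\ell,a+2\ell]$. In an eigenbasis of $K$, (\ref{chain}) reads
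\[
-(\pt_t-\Box)\tr\Phi(K)=\Gamma:=\sum_{i,l}\frac{\Phi'(\lambda_i)-\Phi'(\lambda_l)}{\lambda_i-\lambda_l}\,|(DK)_{il}|^2 ,
\]
where the quotient means $\Phi''(\lambda_i)$ if $\lambda_i=\lambda_l$. The entries of $DP$ are those of $DK$ multiplied by the difference quotients of $\chi$. Since $0\leq\chi'\leq C\min\{\Phi'',1/\ell\}$, we get $|DP|^2\leq C\Gamma/\ell$. A directional derivative of $\lambda_i$ is an eigenvalue of the corresponding derivative of $K$, compressed to the $\lambda_i$-eigenspace. Hence $|d\vph|^2\leq C\Gamma/\ell$ almost everywhere. Finally, by (\ref{osc}),
\[
\int_j^{j+1}\!\!\int_X\Gamma=\int_X\tr\Phi(K(j))-\int_X\tr\Phi(K(j+1))\leq Cq_j .
\]
This proves (\ref{one}).

\step{2}{The torsion term}
We claim that
\begin{equation}\label{incr}
|\me(j+1)-\me(j)|\leq CMq_j\log(2+1/q_j),
\end{equation}
where the right side is zero if $q_j=0$. Take a Whitney partition of unity $\{\beta_I\}$ on $\mathbb R\setminus\{\bar\lambda_1,\dots,\bar\lambda_r\}$. Thus $\beta_I$ is supported in an interval $I$ whose distance from this finite set lies between $2|I|$ and $C|I|$, the intervals have bounded overlap, and $c_I=\int\beta_I$ is comparable to $|I|$. The functions $\chi_I(s)=c_I^{-1}\int_{-\infty}^s\beta_I$ are as in Step 1.

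For $t\geq1$ the spectrum of $K$ lies in a fixed interval $[-C_0,C_0]$. Let $q>q_j$, and keep only the intervals which meet $[-C_0,C_0]$ and have length at least $q$. There are at most $C\log(2+1/q)$ of them. Their functions $\beta_I$ add up to $1$ on $[-C_0,C_0]$ outside a set of measure at most $Cq$. Integrating, we get
\[
K=-C_0\,\mathrm{Id}+\sum_Ic_I\chi_I(K)+K',\qquad |K'|\leq Cq .
\]
Insert this in (\ref{drift}). The exact form $\Xi$ pairs to zero with $\psi(\mathrm{Id})$ and with all of $\mz$. By (\ref{one}), each interval contributes at most $CMq_j$ to $|\me(j+1)-\me(j)|$, while $K'$ contributes at most $C\sqrt M\,q$. Letting $q\downarrow q_j$ gives (\ref{incr}).

\step{3}{The slow part of the flow}
Put $b=r\,b_2(X)+1$. We claim that
\begin{equation}\label{slow}
\sum_{j\in\mathcal J_M,\ q_j\leq s}q_j\leq CM^b\sqrt s\qquad(0<s\leq1).
\end{equation}
Suppose $q_j\leq s$, and set $\ell=\sqrt s$. Call $k$ a gap index if $k\in\{0,r\}$ or $\bar\lambda_k-\bar\lambda_{k+1}\geq5\ell$. For a gap index $k\geq1$, choose $I$ and $\chi$ as in Step 1 with exactly $k$ of the $\bar\lambda_i$ to the right of $I$. By (\ref{one}) there are $t\in[j,j+1]$ and $\gamma\in\mz$ with
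\[
\|\psi(\chi(K(t)))-\gamma\|_{L^1}\leq CM\sqrt s .
\]
In particular $\|\gamma\|_{L^1}\leq CM$. So $[\gamma]$ belongs to a set of at most $CM^{b_2(X)}$ lattice points of $H^2(X,\mathbb R)$, and this set is independent of $j$. The function $x\mapsto x\chi(x)$ has Lipschitz constant at most $C/\ell$ on $[-C_0,C_0]$. By (\ref{osc}),
\[
2\pi\int_X\psi(\chi(K))\wedge\Theta=\int_X\tr\big(K\chi(K)\big)=\bar u_k(j)+O(\sqrt s).
\]
Thus $\bar u_k(j)$ is within $CM\sqrt s$ of $2\pi[\gamma]\cdot[\Theta]$.

Between consecutive gap indices, $k\mapsto\bar u_k(j)$ is within $C\sqrt s$ of its linear interpolation; here $u_0=0$. Also $o_j\leq Cs$. Hence $L_j$ is within $CM\sqrt s$ of a set of at most $CM^{b-1}$ numbers, independent of $j$. The intervals $(L_{j+1},L_j]$ are disjoint and have lengths $q_j$, so (\ref{slow}) follows.

\step{4}{Conclusion}
Put $s_0=M^{-4b-4}$. Applying (\ref{slow}) to $s_0,s_0/2,s_0/4,\dots$, we find
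\[
\sum_{j\in\mathcal J_M,\ q_j\leq s_0}q_j\log(2+1/q_j)\leq CM^bs_0^{1/4}=C/M .
\]
For $q_j>s_0$ the logarithm is at most $C\log M$. So (\ref{incr}) gives, for every $\mathcal J\subset\mathcal J_M$,
\begin{equation}\label{total}
\sum_{j\in\mathcal J}|\me(j+1)-\me(j)|\leq C+CM\log M\sum_{j\in\mathcal J}q_j .
\end{equation}

By the hypothesis and (\ref{drift}), there is an integer $j_*\geq1$ with $\me(j_*)\leq C$. Fix a large integer $m_0$, depending only on our constants, with $2^{m_0}>\me(j_*)$. Suppose that $\me(j^*)\geq2^{m_1}$ for integers $j^*\geq1$ and $m_1>m_0$. Move from $j_*$ to $j^*$, forwards or backwards in time. For $m_0\leq m\leq m_1$, let $j_m$ be the first integer reached at which $\me\geq2^m$. Since $m_0$ is large, (\ref{drift}) gives $\me\leq\frac32\,2^m$ between $j_*$ and $j_m$.

Between $j_m$ and $j_{m+1}$, therefore, $\me$ stays below $2^{m+2}$ and changes by at least $2^{m-1}$. By (\ref{total}), the sum of the $q_j$ over these unit intervals is at least $1/(Cm)$. Different $m$ give disjoint sets of intervals, so (\ref{sumq}) implies
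\[
\sum_{m=m_0}^{m_1-1}\frac1m\leq C .
\]
This bounds $m_1$. Hence $\me\leq C$ at all positive integers, and by (\ref{drift}) at all $t\geq0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{comp}.}
Let $H(t)$ and $H'(t)$ solve (\ref{flow}) with initial values $H$ and $H'$. By Proposition \ref{unif}, $\YM(H'(t))\leq C_1(X,\og,r,\kappa)$. Put $h=H'(t)^{-1}H(t)$. The identity $F_H=F_{H'}+\bp(h^{-1}\pt_{H'}h)$ gives, as in \cite{Do},
\[
(\pt_t-\Box)\tr h=-2|h^{-1/2}\pt_{H'}h|^2_{H'} .
\]
By symmetry, $\tr h^{-1}$ is also a subsolution. So $w=\log h$ is bounded independently of $t$. Integrating the identity over space and time, we find $t_i\to\infty$ such that $\|D_{H'}w\|_{L^2}(t_i)\to0$.

At time $t_i$, apply Lemma \ref{var} to the path $H'e^{uw}$, $0\leq u\leq1$. Its curvature is $F_{H'}+\bp a_u$, where $a_u=e^{-uw}\pt_{H'}e^{uw}$. Since $\Xi$ is exact and $\bp$-closed, integration by parts gives
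\begin{align*}
\Big|\int_X\tr(wF_{H'})\wedge\Xi\Big|&\leq C'\|D_{H'}w\|_{L^2}\|F_{H'}\|_{L^2},\\
\Big|\int_X\tr(w\,\bp a_u)\wedge\Xi\Big|&\leq C'\|D_{H'}w\|_{L^2}^2 .
\end{align*}
The constant $C'$ may depend on $H$ and $H'$, but not on $i$. Hence $\mb(H(t_i))-\mb(H'(t_i))\to0$, and $\inf_t\mb(H(t))\leq C_1$. Now apply Proposition \ref{unif} to $H(t)$ and take $t=0$. \qed

\section{Proof of Theorem \ref{main}}

For a Gauduchon metric $\og$ and a nonzero torsion free sheaf $\mf$, the slope is
\[
\mu_\og(\mf)=\frac1{\operatorname{rank}\mf}\int_Xc_1(\det\mf)\wedge\frac{\og^{n-1}}{(n-1)!}.
\]
For a holomorphic bundle $E$, let $\mu^+_\og(E)$ and $\mu^-_\og(E)$ be the largest and smallest Harder-Narasimhan slopes. They satisfy $\mu^-_\og\geq r\mu_\og-(r-1)\mu^+_\og$. The Chern-Weil formula for subsheaves gives, for every metric $H$,
\begin{equation}\label{sub}
2\pi\mu^+_\og(E)\leq\int_X\lambda_1(K_H)\,\frac{\og^n}{n!}.
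\end{equation}
We use the following results on a compact K\"ahler manifold $Y$ of dimension $n$.
\begin{enumerate}[(A)]
\item (\cite{Bo}) The volume of a class $\beta$ is the supremum of $\int T_{ac}^n$ over the positive currents $T\in\beta$. It is continuous on $H^{1,1}(Y,\mathbb R)$, and positive exactly on big classes. If $\beta$ is big and $\vps>0$, then on some modification $\beta$ pulls back to $\sigma+[D]$, where $D$ is an effective $\mathbb R$-divisor and $\sigma$ is a K\"ahler class with $\sigma^n>\vol(\beta)-\vps$.
\item (\cite[Theorem 1.1]{To}; \cite{WN} for projective $Y$) If $\alpha$ and $\beta$ are nef classes, then $\vol(\alpha-\beta)\geq\alpha^n-n\,\alpha^{n-1}\beta$.
\item (\cite[Theorem 1.5]{CLZZ}) For every K\"ahler metric $\sigma$, every holomorphic bundle $E$ and every $\delta>0$, there is a metric $H$ with
\[
\frac{2\pi\mu^-_\sigma(E)}{\mathrm{Vol}(Y,\sigma)}-\delta\leq \sqt\Lambda_\sigma F_H\leq\frac{2\pi\mu^+_\sigma(E)}{\mathrm{Vol}(Y,\sigma)}+\delta .
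\]
\end{enumerate}

The next lemma supplies the comparison metric. The volume maximization in its proof follows Lehmann and Xiao (\cite{LX}). For related uses of birational models to approximate slopes, see \cite{Ji} and \cite[Lemma 4.3]{KF}. Moving the polarization along a path is an idea used by Greb and Toma (\cite{GT}).

\begin{lemma}\label{ref}
Let $\og$ be a Gauduchon metric on a compact K\"ahler manifold $(X,\og_0)$. Every holomorphic bundle $E$ with $\mu^+_\og(E)\leq\kappa$ has a metric $H'$ with $\YM(H')\leq C$, where $C$ depends only on $X$, $\og$, $\og_0$, $\kappa$, $r$, $c_1(E)$ and $c_2(E)$.
\end{lemma}

\begin{proof}
We omit pull-backs of classes from the notation. For a class $\beta$ on a K\"ahler modification $\nu:Y\to X$, put $\deg\beta=\int_Y\beta\wedge\nu^*\og^{n-1}$. A \emph{model} is such a modification together with a K\"ahler class $\sigma$ satisfying $\deg\sigma\leq\deg\og_0$.

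The classes $\nu_*\sigma$ contain positive currents of bounded mass, so they lie in a compact set. Hence
\begin{equation}\label{mixed}
(\sigma+\og_0)^n\leq\vol(\nu_*\sigma+\og_0)\leq C .
\end{equation}
Let $v$ be the supremum of $\sigma^n$ over all models. Then $\int_X\og_0^n\leq v\leq C$. By (A), on every K\"ahler modification,
\begin{equation}\label{max}
\deg\beta\leq\deg\og_0\quad\Longrightarrow\quad\vol(\beta)\leq v .
\end{equation}
We only consider models with $\sigma^n\geq v/2$. By (B) and (\ref{mixed}), there is a uniform constant $C_1$ such that $C_1\sigma-\og_0$ is big.

\step{1}{A model on which the slopes are bounded}
Let $\mf\subset\nu^*E$ be a saturated subsheaf of rank $p>0$. After further blow-ups, $\det\mf$ determines a line subbundle $\mathcal L$ of the pull-back of $\bigwedge^pE$. The class $\sigma$ remains nef there. Exceptional divisors do not contribute to degrees, so
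\[
c_1(\mathcal L)\,\sigma^{n-1}=(n-1)!\,p\,\mu_\sigma(\mf),\qquad \deg c_1(\mathcal L)\leq(n-1)!\,p\,\kappa .
\]
For the inequality we used the subsheaf $\nu_*\mf\subset E$. Thus $\xi=c_1(\mathcal L)/p-C_2\og_0$ has $\deg\xi\leq0$, for a uniform constant $C_2$.

Curvature decreases in subbundles. Hence $\beta=B\og_0-\xi$ is nef for some $B>0$ which depends on the holomorphic bundle $E$, but not on the model or on $\mf$. For $t>0$ put $\alpha=\sigma+tB\og_0$. The class $(1+tBC_1)\sigma-\alpha$ is big. Replacing one factor at a time, we get $\alpha^{n-1}\beta\leq(1+tBC_1)^{n-1}\sigma^{n-1}\beta$.

Suppose $\xi\sigma^{n-1}\geq0$. Then $\sigma^{n-1}\beta\leq CB$. Since $\alpha-t\beta=\sigma+t\xi$, (\ref{max}) and (B) give
\begin{align*}
v&\geq\sigma^n+ntB\,\sigma^{n-1}\og_0-nt(1+tBC_1)^{n-1}\sigma^{n-1}\beta\\
&\geq\sigma^n+nt\,\xi\sigma^{n-1}-ntCB\big((1+tBC_1)^{n-1}-1\big).
\end{align*}
Choose $t$ small in terms of $B$, and then a model with $v-\sigma^n\leq t$. We obtain $\xi\sigma^{n-1}\leq1$ for all $\mf$, and hence $\mu_\sigma^+(\nu^*E)\leq C$. The model depends on $E$, but the constant does not.

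\step{2}{Return to $X$}
On this model put
\[
\sigma_s=(1-s)\sigma+s\og_0,\qquad m(s)=\sup_{\mf\subset\nu^*E}\mu_{\sigma_s}(\mf)\qquad(0\leq s\leq1).
\]
The function $m$ is lower semicontinuous, $m(0)\leq C$, and $m(1)\geq\mu^+_{\og_0}(E)$. By (\ref{mixed}), $C^{-1}\leq\sigma_s^n\leq C$. Fixed representatives of $\pm c_1(E)$ and $\pm\mathrm{ch}_2(E)$ on $X$ are dominated by multiples of $\og_0$ and $\og_0^2$. So (\ref{mixed}) also bounds $|c_1(E)\sigma_s^{n-1}|$ and $|\mathrm{ch}_2(E)\sigma_s^{n-2}|$. In particular $m\geq-C$.

Fix $s<1$ and a K\"ahler form in the class $\sigma_s$, denoted by the same symbol. For $\delta\leq1$, let $H$ be the metric on $\nu^*E$ given by (C). By (\ref{cw}) on $(Y,\sigma_s)$,
\begin{equation}\label{kahler}
\|F_H\|_{L^2(Y,\sigma_s)}\leq C(1+|m(s)|).
\end{equation}
Let $\tau$ be the harmonic representative of $\og_0-\sigma$. Its trace is constant, so its $L^2$ norm is determined by $\sigma_s^n$, $\tau\sigma_s^{n-1}$ and $\tau^2\sigma_s^{n-2}$. Thus $\|\tau\|_{L^2}\leq C$.

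For small $|y|$, the form $\sigma_s+y\tau$ is K\"ahler and represents $\sigma_{s+y}$. Apply (\ref{sub}) to this form and expand $F_H\wedge(\sigma_s+y\tau)^{n-1}$ in $y$. Use (C) for the constant term, use the Cauchy-Schwarz inequality and (\ref{kahler}) for the other terms, and let $\delta\to0$. The result is
\[
m(s+y)\leq m(s)+C|y|\,(1+|m(s)|)+O(y^2),
\]
where only the last term depends on the model and on $s$. So $m$ is continuous on $[0,1)$, and its upper right Dini derivative is at most $C(1+|m|)$. Gronwall's inequality and lower semicontinuity at $s=1$ give $\mu^+_{\og_0}(E)\leq C$.

Finally, apply (C) and (\ref{cw}) on $(X,\og_0)$. We obtain a metric $H'$ with bounded energy with respect to $\og_0$, and hence with respect to $\og$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
(1) A conformal change of $\og$ alters $\|K_A\|_{L^2}$ and $\YM(A)$ by bounded factors. So we may assume that $\og$ is Gauduchon, and hence strongly Gauduchon. By (\ref{sub}), the holomorphic bundle $(E,\bp_A)$ has $\mu^+_\og\leq C\kappa$. Lemma \ref{ref} gives a metric $H'$ on it with uniformly bounded energy. Theorem \ref{comp}, applied to $H_0$ and $H'$, then bounds $\YM(A)$.

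(2) Let $\tilde\og$ be a Gauduchon metric conformal to $\og$. If $K_A=\lambda\,\mathrm{Id}$, then
\[
r\lambda\int_X\og\wedge\tilde\og^{n-1}=n\int_X\sqt\tr F_A\wedge\tilde\og^{n-1}.
\]
The right side depends only on $c_1(E)$, because $\tilde\og$ is strongly Gauduchon. So $\lambda$ is fixed, and (1) bounds the energy of all Hermitian-Yang-Mills connections on $(E,H_0)$.

By the compactness theorem of Chen and Wentworth (\cite{CW}), a sequence of Hermitian-Yang-Mills connections with bounded energy on a compact Hermitian manifold subconverges modulo gauge, smoothly outside a closed set of finite $(2n-4)$-dimensional Hausdorff measure. The limit is Hermitian-Yang-Mills, and it has finite energy by Fatou's lemma. By the theorem of Bando and Siu (\cite[Theorem 2]{BS}; see also \cite[Theorem 3.1]{NZ}), a Hermitian holomorphic bundle with square integrable curvature on the complement of such a set extends to a reflexive sheaf. \qed

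\end{document}
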